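\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bdry}{bdry}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\supp}{supp}

\title[A direct proof of Mosco convergence]{A direct proof of Mosco convergence and of Sobolev inequalities for domains bounded by glued Lipschitz hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fornoni and Rondi proved that, for open sets bounded by suitably glued Lipschitz hypersurfaces, Hausdorff convergence of the complements implies Mosco convergence of the spaces $W^{1,p}$, $1<p\le 2$. We give a short, self-contained proof of this theorem in its full generality. Recovery sequences are obtained by reflection across a surface lying slightly inside each approximating domain. The geometry of the limit domain plays no role, so no compactness theorem for the admissible classes is needed.

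We also derive their uniform Sobolev inequality from the classical one in $\R^N$ by integration along lines, without trace theorems or Friedrichs inequalities.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives simpler proofs of the two main results of Fornoni and Rondi \cite{FR}. Both concern bounded open sets in $\R^N$, $N\ge2$, whose boundary is a union of Lipschitz hypersurfaces. These may have edges, may have the open set on both sides, and may meet one another along a singular set of codimension two. The first and principal result, \cite[Theorem~3.12]{FR}, says that if such sets $D_n$ converge to $D$ in the Hausdorff complementary topology, then $W^{1,p}(D_n)$ converges to $W^{1,p}(D)$ in the sense of Mosco for $1<p\le2$. The second, \cite[Theorem~4.5]{FR}, is a Sobolev inequality with a uniform constant, valid when the hypersurfaces meet only along their edges and separate at a linear rate. We prove both with the original hypotheses and conclusions, as Theorems~\ref{thm:mosco} and~\ref{thm:sobolev}.

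Mosco convergence governs the stability of Neumann problems when the domain varies. In the plane it was established under very weak assumptions in \cite{CD,BV,DEP}. In higher dimensions, Giacomini \cite{G} treated Lipschitz hypersurfaces satisfying a cone condition, and Menegatti and Rondi \cite{MR} allowed several hypersurfaces to be joined along their edges. The class of \cite{FR} contains both of these classes.

The only previous proof of Theorem~\ref{thm:mosco} that we know is the one in \cite{FR}, which follows \cite{G,MR} and works in the limit domain. One first shows that, along a subsequence, the hypersurfaces, their charts and their edges all converge, and that the limit is again admissible; see \cite[Lemmas~3.6 and~3.8]{MR} and \cite[Propositions~3.7 and~3.11]{FR}. The limit singular set is then discarded, because sets of finite $\mathcal H^{N-2}$ measure have zero capacity. Next, a given function is extended by reflection from each side of the limit hypersurface, and the two extensions are assigned to the matching sides of the approximating hypersurfaces. This settles the case of the complement of $\partial D_n$. A further argument, \cite[Proposition~2.11]{FR}, based on \cite{MR,LRX}, passes to $D_n$ itself.

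We work in the approximating domain instead. Hausdorff convergence says that $D$ contains all of $D_n$ except a thin collar along $\partial D_n$. A function on $D$ is therefore already defined on $D_n$ outside this collar. Away from the singular set, we fill in the collar by reflecting across its \emph{inner} face, in a chart of $\partial D_n$. The error is bounded by the norm of the given function on a slightly wider collar, and so it tends to zero. This is Lemma~\ref{lem:reflection}, in which $D$ is an arbitrary open set. As a result, the proof has no subsequences, no limit charts, no convergence of edges, no matching of sides and no passage through the complement of $\partial D_n$. The only global information required is a bound on the volume of tubular neighbourhoods. The same bound lets an explicit logarithmic cut-off replace the theorem on capacity.

Several ingredients are inherited. The use of truncation, of a cut-off near a set of codimension two, of a partition of unity and of even reflection in this problem comes from \cite{G}. The number of hypersurfaces is bounded, as in \cite{FR}, by finding on each of them a point far from its singular set, although we find that point by comparing two volumes. Moving points inward from a collar is a familiar device for domains bounded by graphs; see, for instance, Burenkov and Davies \cite{BD}. Our contribution is the observation that placing the mirror inside $D_n$ makes the whole analysis of the limit unnecessary.

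The Sobolev inequality is proved in \cite{FR} by placing two wedges along each edge, applying the trace theorem with the critical exponent in the wedges, and inserting the result into a Friedrichs--Maz'ya inequality for functions of bounded variation \cite{M,R}. We keep the wedges and dispense with both analytic tools. For $p=1$ it suffices to cut the function off near the boundary, and the cost of the cut-off is estimated by the fundamental theorem of calculus. The other exponents follow by the classical power argument of Gagliardo and Nirenberg.

Section~\ref{sec:notation} fixes the notation and lists the textbook facts we use. Section~\ref{sec:mosco} recalls the admissible classes and proves Mosco convergence. Section~\ref{sec:sobolev} proves the Sobolev inequality.

\section{Notation and standard facts}\label{sec:notation}

Throughout, $N\ge2$ and $\Omega\subset\R^N$ is a bounded open set. We write $B_t(x)$ for an open ball, $B_t=B_t(0)$, and $B_t(E)=\{x\mid \dist(x,E)<t\}$, with $\dist(x,\emptyset)=+\infty$. The Lebesgue measure of $E$ is $|E|$. Points are written $y=(y',y_N)$, and
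\[
\pi=\{y_N=0\},\qquad \pi^+=\pi\cap\{y_{N-1}\ge0\},\qquad \pi^0=\pi\cap\{y_{N-1}=0\}.
\]
A \emph{modulus of continuity} is a non-decreasing, left-continuous function $\omega:(0,+\infty)\to(0,+\infty)$ with $\omega(0^+)=0$. The letters $c$ and $C$ denote positive constants that depend only on $N$, $\Omega$, $p$ and the parameters of the class under consideration.

We use the elementary calculus of Sobolev functions, for which see \cite{M,Z}: the product and chain rules, approximation by truncations, absolute continuity on lines, bi-Lipschitz changes of variables, and even reflection across a face of a box. Beyond this we need two classical theorems.
\begin{itemize}
\item \emph{Invariance of domain} \cite[Theorem~2B.3]{H}: a continuous injective map from an open subset of $\R^k$ to $\R^k$ is open.
\item \emph{The Gagliardo--Nirenberg inequality}, used only in Section~\ref{sec:sobolev}:
\begin{equation}\label{eq:GN}
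\|f\|_{L^{N/(N-1)}(\R^N)}\le\|\nabla f\|_{L^1(\R^N)}\quad\text{for all }f\in W^{1,1}(\R^N).
\end{equation}
\end{itemize}
For each $\sigma>0$ we fix a \emph{partition of unity of mesh $\sigma$}, that is, a finite family of smooth functions $\psi_j$ whose supports have diameter less than $\sigma$ and whose sum is $1$ on $\overline\Omega$. It depends only on $\sigma$ and $\Omega$.

\subsection{Convergence of domains and of Sobolev spaces}

If $D\subset\Omega$ is open and $u\in W^{1,p}(D)$, we denote by $Ju$ the pair $(u,\nabla u)$ extended by zero outside $D$. Let $D_n$, $n\in\N$, and $D$ be open subsets of $\Omega$. Then $D_n\to D$ in the \emph{Hausdorff complementary topology} if the Hausdorff distance $d_H(\overline\Omega\setminus D_n,\overline\Omega\setminus D)$ tends to zero.

\begin{definition}
For $1<p<+\infty$, the spaces $W^{1,p}(D_n)$ converge to $W^{1,p}(D)$ \emph{in the sense of Mosco} if the following two conditions hold in $L^p(\Omega;\R^{N+1})$.
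\begin{enumerate}[(M1)]
\item If $n_k\to\infty$, $u_k\in W^{1,p}(D_{n_k})$ and $Ju_k$ converges weakly, then the limit is $Ju$ for some $u\in W^{1,p}(D)$.
\item For every $u\in W^{1,p}(D)$ there are $u_n\in W^{1,p}(D_n)$ with $Ju_n\to Ju$ strongly.
\end{enumerate}
\end{definition}

\section{Glued hypersurfaces and Mosco convergence}\label{sec:mosco}

Fix $r>0$, $L\ge1$, $M_0\in\N$ and a modulus of continuity $\omega$. The definitions in this section are those of \cite{FR}.

\begin{definition}\label{def:hyp}
A nonempty compact set $H\subset\overline\Omega$ is a \emph{Lipschitz hypersurface} if each $x\in H$ has a \emph{chart} $\Phi_x:B_r(x)\to\R^N$ satisfying
\begin{enumerate}[(a)]
\item $L^{-1}|z_1-z_2|\le|\Phi_x(z_1)-\Phi_x(z_2)|\le L|z_1-z_2|$ for $z_1,z_2\in B_r(x)$;
\item $\Phi_x(x)=0$ and $\Phi_x(H\cap B_r(x))\subset\pi$.
\end{enumerate}
The point $x$ is \emph{interior} to $H$ if $\Phi_x(H\cap B_r(x))$ is a neighbourhood of $0$ in $\pi$. The other points of $H$ form the set $\bdry(H)$. We write $H\in\mathcal{MR}(r,L)$ if, in addition,
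\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item $\Phi_x(H\cap B_r(x))=\Phi_x(B_r(x))\cap\pi^+$ for every $x\in\bdry(H)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:charts}
Invariance of domain has two consequences. First, for $s<r$ the set $\Phi_x(B_s(x))$ is open, contains $0$, and by (a) has no boundary point in $B_{s/L}$. Hence $\Psi_x:=\Phi_x^{-1}$ is defined on $B_{r/L}$, and
\begin{equation}\label{eq:balls}
B_{s/L}(x)\subset\Psi_x(B_s)\subset B_{Ls}(x)\quad\text{for }0<s\le r/L.
\end{equation}
Second, interior points can be recognised in any chart. Let $H\subset H'$ be Lipschitz hypersurfaces, let $\Phi$ be a chart of $H'$ with domain $B$, and let $z\in H\cap B$. Then $z$ is interior to $H$ if and only if $\Phi(H\cap B)$ is a neighbourhood of $\Phi(z)$ in $\pi$. Indeed, along $H$ the transition between $\Phi$ and the chart of $H$ at $z$ is a homeomorphism between subsets of $\pi$, and it therefore preserves their interiors in $\pi$. In particular, a point interior to $H$ is interior to $H'$, and for $H\in\mathcal{MR}(r,L)$ we have
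\begin{equation}\label{eq:edge}
\Phi_x(\bdry(H)\cap B_r(x))\subset\pi^0\quad\text{for every }x\in\bdry(H).
\end{equation}
\end{remark}

\begin{definition}\label{def:class}
A Lipschitz hypersurface belongs to $\mathcal{FR}(r,L,M_0)$ if it is the union of at most $M_0$ sets $H\in\mathcal{MR}(r,L)$, which we call its \emph{pieces}. Its \emph{singular set}, denoted by $\sing$, is the union of the sets $\bdry(H)$.

A set $K$ belongs to $\mathcal{FR}(r,L,M_0,\omega)$ if $K=\bigcup_{i=1}^MK^i$ for some $M\in\N$, where $K^i\in\mathcal{FR}(r,L,M_0)$ and, for all $x\in K^i$, $j\ne i$ and $\delta>0$,
\begin{equation}\label{eq:glue}
\dist(x,\sing(K^i))\ge\delta\quad\Longrightarrow\quad\dist(x,K^j)\ge\omega(\delta).
\end{equation}
The pieces of $K$ are those of the $K^i$, and $\sing(K)=\bigcup_i\sing(K^i)$. Finally, $\mathcal O(r,L,M_0,\omega)$ is the class of open sets $D\subset\Omega$ with $\partial D\in\mathcal{FR}(r,L,M_0,\omega)$.
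\end{definition}

For each set we fix one such decomposition. In \cite{FR} the premise of \eqref{eq:glue} is written with an equality. This is equivalent, since $\omega$ is monotone; our formulation also makes the meaning explicit when $\sing(K^i)$ is empty.

We need two elementary geometric facts. The first is that, away from its edge, a hypersurface fills a whole disc of the chart.

\begin{lemma}\label{lem:disc}
Let $H\subset H'$ be Lipschitz hypersurfaces, let $0<\delta\le r$, and let $x\in H$ satisfy $\dist(x,\bdry(H))\ge\delta$. If $\Psi$ is the inverse of the chart of $H'$ at $x$, then $\Psi(B_{\delta/L}\cap\pi)\subset H$.
\end{lemma}

\begin{proof}
The set $\{y\in B_{\delta/L}\cap\pi\mid\Psi(y)\in H\}$ contains $0$ and is closed in the disc $B_{\delta/L}\cap\pi$. By Remark~\ref{rem:charts} it is also open there, because $\Psi(B_{\delta/L})\subset B_\delta(x)$ does not meet $\bdry(H)$. Hence it is the whole disc.
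\end{proof}

The second fact is the volume bound.

\begin{lemma}\label{lem:volume}
Every $K\in\mathcal{FR}(r,L,M_0,\omega)$ has at most $C$ pieces, and
\[
|B_t(K)|\le Ct,\qquad|B_t(\sing(K))|\le Ct^2\qquad\text{for }0<t\le r/2.
\]
\end{lemma}

\begin{proof}
Let $H$ be a piece, and let $(E,\Pi,k)$ be either $(H,\pi,1)$ or $(\bdry(H),\pi^0,2)$. A maximal $r/2$-separated subset of $E$ gives a cover of $E$ by at most $C$ balls $B_{r/2}(x)$, $x\in E$. By (b) or \eqref{eq:edge}, the chart $\Phi_x$ of $H$ maps $B_t(E\cap B_{r/2}(x))$ into $B_{Lr}\cap B_{Lt}(\Pi)$, which has measure at most $Ct^k$. Thus
\begin{equation}\label{eq:piece}
|B_t(H)|\le Ct,\qquad|B_t(\bdry(H))|\le Ct^2.
\end{equation}

It remains to bound $M$. Take a piece $H$ of $K^i$ and a point $x\in\bdry(H)$, or any $x\in H$ if $\bdry(H)$ is empty. By (c), or by Lemma~\ref{lem:disc} with $H'=H$, we have $\Psi_x(B_{r/L}\cap\pi^+)\subset H$. Therefore $B_t(K^i)$ contains the image under $\Psi_x$ of $B_{r/L}\cap\{y_{N-1}>0,\ |y_N|<t/L\}$. Together with \eqref{eq:piece}, this gives
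\[
|B_t(K^i)|\ge ct,\qquad|B_{2t}(\sing(K^i))|\le Ct^2\qquad\text{for }0<t\le r/4.
\]
Fix $t$ so small that $Ct^2<ct$. Then $K^i\not\subset B_t(\sing(K^i))$, so we can choose $x_i\in K^i$ with $\dist(x_i,\sing(K^i))\ge t$. By \eqref{eq:glue}, the points $x_1,\dots,x_M\in\overline\Omega$ are at least $\omega(t)$ apart. Hence $M\le C$.
\end{proof}

The next lemma is the main step. It transfers a function from an arbitrary open set $D$ to an admissible open set $G$, provided $D$ contains all of $G$ but a collar.

\begin{lemma}\label{lem:reflection}
Let $1\le p<+\infty$. For every $\delta>0$ there is $\sigma>0$, depending only on $\delta$, $N$, $r$, $L$ and $\omega$, with the following property. Let $G\in\mathcal O(r,L,M_0,\omega)$, $K=\partial G$ and $0<\eps<\sigma$, and let $D\subset\Omega$ be an open set containing $G\setminus B_\eps(K)$. Let $\varphi$ be a Lipschitz function on $\R^N$ whose support has diameter less than $\sigma$ and does not meet $B_{2\delta}(\sing(K))$. Then for every $u\in W^{1,p}(D)$ there is $v\in W^{1,p}(G)$ such that
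\begin{equation}\label{eq:reflection}
\|Jv-J(\varphi u)\|_{L^p(G)}\le C\|\varphi\|_{W^{1,\infty}}\|Ju\|_{L^p(B_{2L^2\eps}(K))}.
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
s=\min\{r,\delta,\omega(\delta)\},\qquad\rho=\frac{s}{2L\sqrt N},\qquad\sigma=\frac{\rho}{2L},\qquad Q=(-\rho,\rho)^N.
\]
If $\supp\varphi$ does not meet $B_\eps(K)$, then $G\cap\supp\varphi$ is a compact subset of $G\cap D$. In this case we take $v=\varphi u$ on $G\cap D$ and $v=0$ on $G\setminus D$.

Otherwise, choose $i$ and $x\in K^i$ with $\dist(x,\supp\varphi)<\eps$. Then $\dist(x,\sing(K))\ge\delta$, so $K\cap B_s(x)\subset K^i$ by \eqref{eq:glue}. Let $\Phi$ be the chart of $K^i$ at $x$, let $\Psi$ be its inverse, and let $U=\Psi(Q)$. By \eqref{eq:balls},
\[
\supp\varphi\subset B_{2\sigma}(x)\subset U\subset B_{s/2}(x).
\]
Moreover,
\begin{equation}\label{eq:height}
|y_N|/L\le\dist(\Psi(y),K)\le L|y_N|\quad\text{for }y\in Q.
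\end{equation}
The upper bound holds because $\Psi(y',0)\in K$, by Lemma~\ref{lem:disc} applied to a piece of $K^i$ through $x$. The lower bound holds because a point of $K$ nearest to $\Psi(y)$ lies in $B_s(x)$, hence in $K^i$, and so is mapped into $\pi$ by $\Phi$.

Let $Q^\pm=Q\cap\{\pm y_N>0\}$. By \eqref{eq:height}, $\Psi(Q\cap\pi)$ lies in $\partial G$, while the connected sets $\Psi(Q^\pm)$ do not meet $\partial G$. So $G\cap U$ is one of the sets $\Psi(Q^\pm)$ or their union.

Put $h=L\eps<\rho/2$, and suppose that $\Psi(Q^+)\subset G$. By \eqref{eq:height}, $\Psi$ maps the box $Q\cap\{y_N>h\}$ into $G\setminus B_\eps(K)\subset D$. Thus $u\circ\Psi$ is a $W^{1,p}$ function on this box. We reflect it across the face $\{y_N=h\}$, setting
\[
\tilde u(\Psi(y))=
\begin{cases}
u(\Psi(y))&\text{if }h<y_N<\rho,\\
u(\Psi(y',2h-y_N))&\text{if }0<y_N<h.
\end{cases}
\]
If $\Psi(Q^-)\subset G$, we define $\tilde u$ there symmetrically. The result is a function $\tilde u\in W^{1,p}(G\cap U)$ that equals $u$ outside $\Sigma=G\cap\Psi(Q\cap\{|y_N|\le h\})$. By \eqref{eq:height} again, $\Psi(Q\cap\{|y_N|<2h\})\subset B_{2L^2\eps}(K)$. A change of variables therefore gives
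\[
\|J\tilde u\|_{L^p(\Sigma)}+\|Ju\|_{L^p(\Sigma)}\le C\|Ju\|_{L^p(B_{2L^2\eps}(K))}.
\]
Since $\supp\varphi$ is a compact subset of $U$, the function $v=\varphi\tilde u$, extended by zero to $G$, belongs to $W^{1,p}(G)$ and satisfies \eqref{eq:reflection}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem~3.12]{FR}}]\label{thm:mosco}
Let $1<p\le2$. Suppose that the sets $D_n\in\mathcal O(r,L,M_0,\omega)$ converge to an open set $D\subset\Omega$ in the Hausdorff complementary topology. Then $W^{1,p}(D_n)$ converges to $W^{1,p}(D)$ in the sense of Mosco.
\end{theorem}

\begin{proof}
Let $K_n=\partial D_n$ and $S_n=\sing(K_n)$. Choose $\eps_n\to0$ with $\eps_n>d_H(\overline\Omega\setminus D_n,\overline\Omega\setminus D)$. A point of $D_n\setminus D$ is at distance less than $\eps_n$ from the complement of $D_n$, so
\begin{equation}\label{eq:collar}
D_n\setminus D\subset B_{\eps_n}(K_n).
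\end{equation}
Hence $|D_n\setminus D|\to0$ by Lemma~\ref{lem:volume}. Likewise, a point of $D\setminus D_n$ is at distance less than $\eps_n$ from the complement of $D$. So each compact subset of $D$ lies in $D_n$ for large $n$, and $|D\setminus D_n|\to0$.

\emph{Condition} (M1). Let $u_k\in W^{1,p}(D_{n_k})$ and $Ju_k\rightharpoonup(u,F)$. A test function on $D$ is a test function on $D_{n_k}$ for large $k$, so $F=\nabla u$ in $D$. Also,
\[
\|Ju_k\|_{L^1(\Omega\setminus D)}\le|D_{n_k}\setminus D|^{1-1/p}\|Ju_k\|_{L^p(\Omega)}\to0,
\]
so $(u,F)$ vanishes outside $D$.

\emph{Condition} (M2). We must show that, for every $u\in W^{1,p}(D)$,
\[
\Delta_n(u):=\inf\{\|Jv-Ju\|_{L^p(\Omega)}\mid v\in W^{1,p}(D_n)\}\to0.
\]
Each $\Delta_n$ is $1$-Lipschitz and bounded functions are dense, so we may assume that $u$ is bounded. Fix $0<\tau\le\min\{1,r\}/2$, let $d_n=\dist(\cdot,S_n)$, and define
\[
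\zeta_n=
\begin{cases}
0&\text{where }d_n\le\tau^2,\\
\log(d_n/\tau^2)/|\log\tau|&\text{where }\tau^2<d_n<\tau,\\
1&\text{where }d_n\ge\tau.
\end{cases}
\]
The middle region is covered by at most $C|\log\tau|$ shells $\{t/2\le d_n<t\}$ with $t\le\tau$. By Lemma~\ref{lem:volume}, the integral of $d_n^{-2}$ over each shell is at most $C$. Since $p\le2$, it follows that
\begin{equation}\label{eq:log}
\|\nabla\zeta_n\|_{L^p(\Omega)}\le C\|\nabla\zeta_n\|_{L^2(\Omega)}\le C|\log\tau|^{-1/2}.
\end{equation}

Let $\sigma$ be given by Lemma~\ref{lem:reflection} for $\delta=\tau^2/2$, and let $\{\psi_j\}$ be the partition of unity of mesh $\sigma$. Neither depends on $n$. Once $\eps_n<\sigma$, \eqref{eq:collar} allows us to apply the lemma with $G=D_n$, $\eps=\eps_n$ and $\varphi=\psi_j\zeta_n$. Summing over $j$, we obtain $v_n\in W^{1,p}(D_n)$ with
\[
\|Jv_n-J(\zeta_nu)\|_{L^p(D_n)}\le C_\tau\|Ju\|_{L^p(B_{2L^2\eps_n}(K_n))},
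\]
where $C_\tau$ is independent of $n$. Estimating $J((1-\zeta_n)u)$ by the product rule and \eqref{eq:log}, we conclude that
\begin{align*}
\Delta_n(u)\le{}&C_\tau\|Ju\|_{L^p(B_{2L^2\eps_n}(K_n))}+\|Ju\|_{L^p(D\setminus D_n)}\\
&+\|Ju\|_{L^p(B_\tau(S_n))}+C\|u\|_{L^\infty(D)}|\log\tau|^{-1/2}.
\end{align*}
Now use Lemma~\ref{lem:volume} and the absolute continuity of the integral of $|Ju|^p$. The first two terms tend to zero as $n\to\infty$ with $\tau$ fixed. The last two tend to zero as $\tau\to0$, uniformly in $n$. Hence $\Delta_n(u)\to0$.
\end{proof}

\section{The uniform Sobolev inequality}\label{sec:sobolev}

In this section $\Omega=B_R$, and $a>0$ and $\delta_0>0$ are two further parameters.

\begin{definition}\label{def:linear}
An open set $D\subset B_R$ belongs to $\widehat{\mathcal O}_l(r,L,M_0,a,\delta_0)$ if $K=\partial D$ is a finite union of sets $K^i\in\mathcal{FR}(r,L,M_0)$ such that, for all $x\in K^i$, $j\ne i$ and $0<\delta\le\delta_0$,
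\begin{equation}\label{eq:linear}
\dist(x,\bdry(K^i))\ge\delta\quad\Longrightarrow\quad\dist(x,K^j)\ge a\delta.
\end{equation}
\end{definition}

This is the class of \cite[Definition~4.3]{FR}. It grows when $a$ or $\delta_0$ decreases, so we assume that $a\le1$ and $\delta_0\le r$. For the rest of the section, $D$ is in this class and $K=\partial D$. By Remark~\ref{rem:charts}, $\bdry(K^i)\subset\sing(K^i)$. Thus \eqref{eq:glue} holds with $\omega(\delta)=a\min\{\delta,\delta_0\}$, and by Lemma~\ref{lem:volume} the set $K$ has at most $C$ pieces.

The linear separation passes to the pieces, as observed in \cite[Lemma~4.4]{FR}. Put $\alpha=a/L^2$.

\begin{lemma}\label{lem:separation}
Let $H$ be a piece of $K$, let $0<\delta\le\delta_0$, and let $z\in H$ satisfy $\dist(z,\bdry(H))\ge\delta$. Then $K\cap B_{\alpha\delta}(z)\subset H$.
\end{lemma}

\begin{proof}
Say that $H$ is a piece of $K^i$. By (b), \eqref{eq:balls} and Lemma~\ref{lem:disc}, every point of $K^i\cap B_{\delta/L^2}(z)$ belongs to $H$. Such a point is interior to $H$, hence to $K^i$. So $\dist(z,\bdry(K^i))\ge\delta/L^2$, and by \eqref{eq:linear} no other $K^j$ meets $B_{\alpha\delta}(z)$.
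\end{proof}

\begin{theorem}[{\cite[Theorem~4.5]{FR}}]\label{thm:sobolev}
Let $D\in\widehat{\mathcal O}_l(r,L,M_0,a,\delta_0)$. Suppose that either $1\le p<N$ and $q=p^*:=Np/(N-p)$, or $N\le p<+\infty$ and $1\le q<+\infty$. Then
\[
\|u\|_{L^q(D)}\le C_1\|u\|_{W^{1,p}(D)}\quad\text{for all }u\in W^{1,p}(D),
\]
where $C_1$ depends only on $N$, $p$, $q$, $r$, $L$, $M_0$, $a$, $\delta_0$ and $R$.
\end{theorem}

\begin{proof}
By truncation we may assume that $u$ is bounded. First let $p=1$, and set $\eta_t=\min\{1,\max\{0,2\dist(\cdot,K)/t-1\}\}$. The function $\eta_tu$ has compact support in $D$, so \eqref{eq:GN} gives
\[
\|\eta_tu\|_{L^{N/(N-1)}(D)}\le\|\nabla u\|_{L^1(D)}+\frac2t\int_{D\cap B_t(K)}|u|.
\]
Letting $t\to0$ and using Proposition~\ref{prop:collar} below proves the case $p=1$.

For $1<p<N$, apply this case to $|u|^\gamma$ with $\gamma=p(N-1)/(N-p)$. Since $\gamma N/(N-1)=(\gamma-1)p/(p-1)=p^*$, H\"older's inequality yields
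\[
\|u\|_{L^{p^*}(D)}^\gamma\le C\int_D|u|^{\gamma-1}(|u|+|\nabla u|)\le C\|u\|_{L^{p^*}(D)}^{\gamma-1}\|u\|_{W^{1,p}(D)}.
\]
The claim follows because $\|u\|_{L^{p^*}(D)}$ is finite. For $p\ge N$, choose $1\le p_1<N$ with $p_1^*\ge q$, and use the result for $p_1$ together with H\"older's inequality and $|D|\le|B_R|$.
\end{proof}

\begin{proposition}\label{prop:collar}
For every bounded $u\in W^{1,1}(D)$,
\[
\limsup_{t\to0}\frac1t\int_{D\cap B_t(K)}|u|\le C\|u\|_{W^{1,1}(D)}.
\]
\end{proposition}

\begin{proof}
Extend $u$ by zero, so that $u\in W^{1,1}(\R^N\setminus K)$. Since there are at most $C$ pieces, it is enough to prove the estimate with $B_t(H)$ in place of $B_t(K)$, for a single piece $H$. Set $\delta=\delta_0/(4L^2)$ and $b=\alpha/L^2$. Using the partition of unity of mesh $b\delta$, we may assume that $u$ vanishes outside a compact set $E$ of diameter less than $b\delta$. If $E\cap H=\emptyset$, the integral vanishes for small $t$. So let $z_0\in E\cap H$. We choose a point $x\in H$, a radius $\rho\le r/(2L)$, a set $P$ and two open cones $W^\pm$ as follows.
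\begin{enumerate}[(1)]
\item If $\dist(z_0,\bdry(H))\ge\delta$, take
\[
x=z_0,\quad\rho=\alpha\delta/L,\quad P=\pi,\quad W^\pm=\{\pm y_N>0\}.
\]
\item Otherwise, take $x\in\bdry(H)\cap B_\delta(z_0)$ and
\[
\rho=2L\delta,\quad P=\pi^+,\quad W^\pm=\{0<\pm y_N<by_{N-1}\}.
\]
\end{enumerate}
Let $\Phi$ be the chart of $H$ at $x$ and let $\Psi$ be its inverse. In both cases $\Phi(H\cap B_r(x))\subset P$, and $E\subset\Psi(B_\rho)\subset B_{r/2}(x)$ by \eqref{eq:balls}.

We claim that $\Psi(y)\notin K$ for $y\in B_\rho\cap W^\pm$. Note that $\Psi(y)\notin H$, because $y_N\ne0$. In case (1), $\Psi(y)\in B_{\alpha\delta}(x)$, and the claim follows from Lemma~\ref{lem:separation}. In case (2), the point $z=\Psi(y',0)$ lies in $H\cap B_{r/2}(x)$ by (c). By \eqref{eq:edge},
\[
\dist(z,\bdry(H))\ge\min\{y_{N-1}/L,\,r/2\}=y_{N-1}/L.
\]
Since $y_{N-1}/L\le\delta_0$ and $|\Psi(y)-z|\le L|y_N|<\alpha y_{N-1}/L$, the claim again follows from Lemma~\ref{lem:separation}.

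Let $w=u\circ\Psi$ in $B_\rho$ and $w=0$ elsewhere. It has compact support in $B_\rho$. By the claim, $w\in W^{1,1}(W^\pm)$, with norm at most $C\|u\|_{W^{1,1}(D)}$. Put $e=(0,\dots,0,1/b,\pm1)$. Then $W^\pm+se\subset W^\pm$ for $s\ge0$, and so
\[
|w(y)|\le|e|\int_0^\infty|\nabla w(y+se)|\,ds\quad\text{for a.e. }y\in W^\pm.
\]
Integrate over $W^\pm\cap\{|y_N|<h\}$ and substitute $\xi=y+se$. For fixed $\xi$, the variable $s$ is confined to an interval of length $h$. Hence
\begin{equation}\label{eq:slab}
\int_{W^\pm\cap\{|y_N|<h\}}|w|\le|e|\,h\int_{W^\pm}|\nabla w|\le Ch\|u\|_{W^{1,1}(D)}.
\end{equation}

Finally, let $t<r/2$ and $h=Lt$. Then $\Phi$ maps $E\cap B_t(H)$ into $B_\rho\cap B_h(P)$. Apart from the null set $\pi$, the part of $B_\rho\cap B_h(P)$ outside $W^+\cup W^-$ is empty in case (1). In case (2) it lies in
\[
B_\rho\cap\{|y_N|<h,\ -h<y_{N-1}<h/b\},
\]
which has measure at most $Ch^2$. Together with \eqref{eq:slab}, this gives
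\[
\int_{B_t(H)}|u|\le Ct\|u\|_{W^{1,1}(D)}+Ct^2\|u\|_{L^\infty(D)}.
\]
Dividing by $t$ and letting $t\to0$ completes the proof.
\end{proof}

\end{document}
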